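# Twistor chains and conformal geodesics from one variational identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marugame proved that chains and null chains on the twistor CR manifold of a conformal 3-manifold project to conformal geodesics or points, and that every conformal geodesic lifts uniquely through each point of its initial fibre. He also proved that conformal geodesics are the critical curves of total torsion. We give a short proof of both theorems. The Fefferman energy of a moving frame is, up to a constant factor, the integral of its velocity paired with its angular velocity. Both theorems can be read off from the first variation of this integral.

## 1. Results and previous work

Let $(\Sigma,[g])$ be a conformal 3-manifold of Riemannian signature. Fix $g=\langle\,,\rangle$ in the class, extend it complex-bilinearly, and use it to identify vectors with covectors. Let $P=\mathrm{Ric}-\frac14\mathrm{Scal}\cdot g$ be the Schouten tensor, viewed as an endomorphism.

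We assume that $\Sigma$ is oriented. This loses nothing: curves and their variations lift to the orientation cover, and the induced covering of twistor manifolds is a local CR isomorphism.

A prime denotes the covariant derivative along a curve. A regular curve, parametrized by arclength with unit tangent $T$, is an (unparametrized) *conformal geodesic* if

$$T\times(T''-PT)=0; \tag{1}$$

see [1, Prop. 4.2] and [9, §3.2]. A vector field $E$ along any unit-speed curve is *Fermi–Walker parallel* if

$$E'=(T\times T')\times E=\langle T,E\rangle T'-\langle T',E\rangle T. \tag{2}$$

This linear equation preserves inner products, and $T$ is a solution. Its solutions orthogonal to $T$ are the parallel fields of the normal connection.

LeBrun's twistor CR manifold $M$ [7] is the bundle of null lines $[\zeta]$ in $\mathbb CT^*\Sigma$. Normalizing $\langle\zeta,\bar\zeta\rangle=1$, we identify $M$ with the unit tangent bundle by $[\zeta]\mapsto\eta=i\zeta\times\bar\zeta$. Its CR structure and its chains are defined in §2.

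**Theorem A** ([9, Theorem 1.1]).

1. *Every chain and every null chain on $M$ projects to a constant curve or to a conformal geodesic.*
2. *Let $x:[a,b]\to\Sigma$ be a conformal geodesic and let $\eta_0\in M_{x(a)}$. Exactly one lift of $x$ starting at $\eta_0$ is a chain or a null chain. It is a chain if $\langle\eta_0,\dot x(a)\rangle\ne0$, and a null chain otherwise.*

The proof also identifies the lift: **it is the Fermi–Walker transport of $\eta_0$.**

For the second theorem, let $x:[a,b]\to\Sigma$ be a regular curve. Fix oriented orthonormal frames $A=(A_1,A_2,T(a))$ and $B=(B_1,B_2,T(b))$. The *total torsion* $\mathscr T[x]\in\mathbb R/2\pi\mathbb Z$ is the angle from $B_1$ to the transport of $A_1$ by the normal connection.

**Theorem B** ([9, Theorem 1.2]; also [6]). *A regular curve is a conformal geodesic if and only if it is critical for $\mathscr T$ under variations fixing the endpoints, the unit tangents there, and $A,B$. For curves of nowhere vanishing curvature, $\mathscr T$ may be replaced by the integral $\int\tau\,ds$ of the Frenet torsion.*

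For $\int\tau\,ds$, the variations are understood to fix the principal normals at the endpoints too, or to be supported in the interior. Section 5 shows that some such convention is necessary.

### Known proofs

Marugame's proof of Theorem A [9] has four stages:

- He identifies the Fefferman metric using an adapted coframe and normal coordinates (§§4.1–4.3).
- He finds its Levi-Civita connection (§4.4).
- He derives (1) from the geodesic equations, component by component (§4.6).
- He constructs the lifts using a special conformal scale of Bailey–Eastwood, followed by an $SO(3)$ symmetry argument (§4.7, §5.1).

I know of no other proof of the whole of Theorem A. Holland [5, §3.5.4] had earlier considered the same metric on the frame bundle and shown that its null geodesics project to conformal geodesics. I know Holland's result only through [9, Remark 5.3], so I cannot compare with his argument for that step, and I claim no priority for the geodesic equations (9) below. Low gave another construction of the Fefferman metric, through the Tanaka–Webster connection; see [9, §1].

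I know three proofs of Theorem B. One uses Theorem A and a Kropina metric [9, §5.2]. One analyses the Euler–Lagrange equation of $\int\tau\,ds$ directly [6]. The shortest uses a separate computation of the gradient of $\mathscr T$ by Chern, Knöppel, Pedit and Pinkall [3, Theorem 2]; see [9, §5.3].

### What is new

The contribution is the proof, together with the explicit form of all the lifts. A single identity, (8), replaces the last three stages above and also the computation of the gradient of $\mathscr T$. It shows that, away from the fibres, null geodesics are exactly the Fermi–Walker frames along conformal geodesics. Projection, existence and uniqueness then follow together. The first stage is also shortened, by observing that it needs no formula for the curvature.

Beyond the definitions, we use only Cartan's structure equations, the vanishing of the Weyl tensor in dimension three, and the fact that geodesics are the critical curves of energy. No result of [3], [5], [6] or [9] is assumed.

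The coframe in §2, and the idea of testing it against Lee's conditions, come from [9]. Normal-parallel frames are classical [2]. Fermi transport along conformal geodesics appears in Friedrich's work in relativity [4].

## 2. The Fefferman metric

### Definitions

We use the same definitions as [9]. Let $\hat M$ be the manifold of nonzero null covectors in $\mathbb CT^*\Sigma$, and let $\lambda$ be its tautological 1-form. Then $T^{0,1}M$ is the projection of $\ker d\lambda\subset\mathbb CT\hat M$ [7].

The Fefferman metric is taken in Lee's formulation ([8, §3]; for indefinite Levi form, [9, §2.2]). Choose a contact form $\theta$ and local forms $\theta^1,\theta^2$ annihilating $T^{0,1}M$, with

$$d\theta=ih_{j\bar k}\,\theta^j\wedge\bar\theta^k,\qquad|\det h|=1.$$

The circle bundle $\mathcal C=\{e^{i\vartheta}\theta\wedge\theta^1\wedge\theta^2\}$ over $M$ carries the tautological forms $\chi=e^{i\vartheta}\theta^1\wedge\theta^2$ and $\xi=\theta\wedge\chi$. There is a unique real 1-form $\sigma$ on $\mathcal C$ such that

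$$d\xi=4i\,\sigma\wedge\xi,\qquad \sigma\wedge d\chi\wedge\bar\chi=i(\operatorname{Tr}d\sigma)\,\sigma\wedge\theta\wedge\chi\wedge\bar\chi. \tag{3}$$

Here $\operatorname{Tr}(ic_{j\bar k}\theta^j\wedge\bar\theta^k+\cdots)=h^{j\bar k}c_{j\bar k}$. With a dot denoting the symmetric product, the Fefferman metric is

$$g^F=2h_{j\bar k}\,\theta^j\cdot\bar\theta^k+4\,\theta\cdot\sigma.$$

Let $\gamma$ be a null geodesic that is not tangent to the circle fibres. Its projection to $M$ is a *chain* if $\theta(\dot\gamma)\neq0$, and a *null chain* if $\theta(\dot\gamma)=0$. Up to a constant factor, $\theta(\dot\gamma)$ is the inner product of $\dot\gamma$ with the generator of the circle action.

### The metric on the frame bundle

Let $F\to\Sigma$ be the bundle of oriented orthonormal frames. A curve $\gamma=(x;e_1,e_2,e_3)$ in $F$ has a *velocity* $U$ and an *angular velocity* $W$, defined by

$$U=\dot x,\qquad e_j'=W\times e_j\quad(j=1,2,3).$$

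The map $\dot\gamma\mapsto(U,W)$ identifies each tangent space of $F$ with $T_x\Sigma\oplus T_x\Sigma$.

Put $\zeta=(e_1+ie_2)/\sqrt2$. Then $i\zeta\times\bar\zeta=e_3$, so $F$ is a circle bundle over $M$ with projection $\eta=e_3$.

**Lemma 1.** *There is a double covering $F\to\mathcal C$ over $M$ such that the pullback $G$ of $g^F$ and the pullback of $\theta$ satisfy*

$$G(\dot\gamma,\dot\gamma)=-2\langle U,W\rangle,\qquad\theta(\dot\gamma)=\langle U,e_3\rangle. \tag{4}$$

*Proof.* The 1-forms $\phi^j=\langle U,e_j\rangle$ and $\omega^j=-\langle W,e_j\rangle$ on $F$ are the solder and connection forms. For example, $\omega^3=\langle e_1,\nabla e_2\rangle$. Cartan's structure equations are

$$d\phi^1=\omega^2\wedge\phi^3-\omega^3\wedge\phi^2,\qquad d\omega^1=\omega^2\wedge\omega^3+\Omega^1,$$

and their cyclic permutations. About the curvature forms $\Omega^j$ we need only that they are combinations of the $\phi^k\wedge\phi^l$. Set

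$$\theta=\phi^3,\quad\rho=\omega^3,\quad\alpha=\frac{\phi^1+i\phi^2}{\sqrt2},\quad\beta=\frac{\omega^1+i\omega^2}{\sqrt2},\quad\Omega=\frac{\Omega^1+i\Omega^2}{\sqrt2}.$$

The structure equations become

$$\begin{aligned}
d\theta&=i(\alpha\wedge\bar\beta+\beta\wedge\bar\alpha),&\qquad d\alpha&=i\rho\wedge\alpha+i\theta\wedge\beta,\\
d\rho&=i\beta\wedge\bar\beta+\Omega^3,& d\beta&=i\rho\wedge\beta+\Omega.
\end{aligned} \tag{5}$$

The forms $\theta,\alpha,\beta$ vanish on the fibres of $F\to M$. The rotation $\zeta\mapsto e^{i\vartheta}\zeta$ fixes $\theta,\rho$ and multiplies $\alpha,\beta$ by $e^{i\vartheta}$.

*The CR structure.* Each point of $\hat M$ is uniquely of the form $r\zeta$ with $r>0$. Thus $\hat M=\mathbb R_+\times F$ and $\lambda=r\alpha$. By (5),

$$d\lambda=(dr+ir\rho)\wedge\alpha+ir\,\theta\wedge\beta.$$

The four 1-forms on the right are linearly independent, so $\ker d\lambda$ is their common kernel. Its projection $T^{0,1}M$ is therefore given by $\theta=\alpha=\beta=0$.

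Hence, along any local section of $F\to M$, we may take $(\theta^1,\theta^2)=(\alpha,\beta)$. By (5), $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The form $\theta\wedge\alpha\wedge\beta$ is multiplied by $e^{2i\vartheta}$ under rotation, so it defines a double covering $F\to\mathcal C$. Under this covering $\chi$ pulls back to $\alpha\wedge\beta$, and $\rho$ descends to $\mathcal C$.

*Lee's conditions.* By (5),

$$d\chi=2i\rho\wedge\chi-\alpha\wedge\Omega,\qquad d\theta\wedge\chi=0.$$

The term $\alpha\wedge\Omega$ is a multiple of $\phi^1\wedge\phi^2\wedge\phi^3$, so its wedge product with $\theta$ or $\bar\alpha$ vanishes. Therefore

$$d\xi=2i\rho\wedge\xi,\qquad\rho\wedge d\chi\wedge\bar\chi=0.$$

Also $\operatorname{Tr}d\rho=0$, because $h$ is antidiagonal and $d\rho$ has no term in $\alpha\wedge\bar\beta$ or $\beta\wedge\bar\alpha$. So $\sigma=\rho/2$ satisfies (3), and

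$$G=2(\alpha\cdot\bar\beta+\beta\cdot\bar\alpha+\theta\cdot\rho)=2\sum_j\phi^j\cdot\omega^j.$$

This is (4). ∎

## 3. The variational identity

We use the convention $R(V,U)=[\nabla_V,\nabla_U]-\nabla_{[V,U]}$ and the identity

$$(X\times Y)\times E=\langle X,E\rangle Y-\langle Y,E\rangle X.$$

The vanishing of the Weyl tensor says that

$$\begin{aligned}
R(V,U)E&=\langle PU,E\rangle V-\langle V,E\rangle PU+\langle U,E\rangle PV-\langle PV,E\rangle U\\
&=(PU\times V+U\times PV)\times E.
\end{aligned} \tag{6}$$

Let $\gamma_\varepsilon(t)$, $a\le t\le b$, be any smooth family of curves in $F$. Write $(U,W)$ for its velocity and angular velocity in $t$, and $(V,Z)$ for those in $\varepsilon$. Primes denote $\nabla_t$.

Apply $\nabla_\varepsilon$ to $\nabla_te_j=W\times e_j$, apply $\nabla_t$ to $\nabla_\varepsilon e_j=Z\times e_j$, and subtract. By the Jacobi identity for the cross product,

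$$R(V,U)e_j=(\nabla_\varepsilon W-Z'+W\times Z)\times e_j\qquad(j=1,2,3).$$

Using (6), and the fact that $\nabla$ is torsion-free, we get

$$\nabla_\varepsilon W=Z'+Z\times W+PU\times V+U\times PV,\qquad\nabla_\varepsilon U=V'. \tag{7}$$

Consequently

$$\partial_\varepsilon\langle U,W\rangle=\langle V',W\rangle+\langle U,Z'\rangle+\langle W\times U,Z\rangle+\langle U\times PU,V\rangle.$$

Integration by parts gives the identity on which both theorems rest:

$$\boxed{\begin{aligned}
\frac d{d\varepsilon}\int_a^b\langle U,W\rangle\,dt={}&\Big[\langle V,W\rangle+\langle U,Z\rangle\Big]_a^b\\
&-\int_a^b\Big(\langle U'-W\times U,\,Z\rangle+\langle W'-U\times PU,\,V\rangle\Big)\,dt.
\end{aligned}} \tag{8}$$

## 4. Proof of Theorem A

By Lemma 1, chains and null chains are the curves $e_3(t)$ obtained from null geodesics of $G$, other than the circle fibres.

Geodesics are the critical curves, with fixed endpoints, of the energy

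$$\tfrac12\int G(\dot\gamma,\dot\gamma)\,dt=-\int\langle U,W\rangle\,dt.$$

The fields $V$ and $Z$ in (8) are arbitrary in the interior. So the geodesic equations are

$$U'=W\times U,\qquad W'=U\times PU. \tag{9}$$

The first equation makes $|U|$ constant. Hence either $x$ is constant, or an affine change of parameter makes $U=T$ a unit vector.

For any moving frame over a unit-speed curve,

$$T'=W\times T\ \text{ and }\ \langle T,W\rangle=0\quad\Longleftrightarrow\quad W=T\times T'. \tag{10}$$

This follows from $T\times(W\times T)=W-\langle T,W\rangle T$ and $(T\times T')\times T=T'$. Thus the first geodesic equation and nullity together say precisely that the frame is Fermi–Walker parallel. For such a frame $W'=T\times T''$, so the second geodesic equation is precisely (1). We have proved:

> *A moving frame over a unit-speed curve $x$ is a null geodesic of $G$ if and only if $x$ is a conformal geodesic and the frame is Fermi–Walker parallel.*

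Part 1 follows at once.

For part 2, parametrize $x$ by arclength. Complete $\eta_0$ to an oriented orthonormal frame with $e_3=\eta_0$, and transport it along all of $x$ by the linear equation (2). The result is a null geodesic, so $e_3(t)$ is a chain or a null chain lifting $x$. Since $T$ and $e_3$ both solve (2),

$$\theta(\dot\gamma)=\langle T,e_3\rangle=\langle T(a),\eta_0\rangle,$$

which decides the type as stated.

Conversely, any chain or null chain lifting $x$ is the third vector of a null geodesic over $x$. It therefore solves (2), and so is determined by $\eta_0$. ∎

Taking $\eta_0=T(a)$ recovers the canonical lift of [9]: the curve $(x,T)$ is a chain exactly when $x$ is a conformal geodesic. The case $U=0$ of (9) is also explicit. There $W$ is constant, so the null chains inside a fibre $M_x=S^2$ are its round circles.

## 5. Proof of Theorem B

Let $x_\varepsilon$ be a variation fixing the endpoints and the unit tangents there. After a common reparametrization, $x_0$ has unit speed. Let $\gamma_\varepsilon$ be the Fermi–Walker frame along $x_\varepsilon$ that starts at $A$. We evaluate the terms of (8).

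- Along every $\gamma_\varepsilon$ we have $W=T\times\nabla_tT\perp U$, so the left side vanishes.
- At $t=a$ the frame is fixed, so $V=Z=0$.
- At $t=b$ the frame is $B$ rotated about $T(b)$ through the angle $\mathscr T[x_\varepsilon]$. So $V=0$ and $Z=\big(\frac d{d\varepsilon}\mathscr T[x_\varepsilon]\big)T(b)$.
- At $\varepsilon=0$ we have $U=T$, and (10) gives $U'=W\times U$ and $W'=T\times T''$.

Thus (8) reads

$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\mathscr T[x_\varepsilon]=\int_a^b\big\langle T\times(T''-PT),\,V\big\rangle\,ds.$$

Every field $V$ supported in $(a,b)$ comes from an allowed variation. Hence $x_0$ is critical if and only if (1) holds.

Now suppose that the curvature vanishes nowhere. Write the principal normal in the Fermi–Walker frame as $N=\cos\psi\,e_1+\sin\psi\,e_2$. In arclength, $\tau=\langle N',T\times N\rangle=\psi'$. Therefore

$$\mathscr T[x]\equiv-\int\tau\,ds+\angle(B_1,N(b))-\angle(A_1,N(a))\pmod{2\pi}.$$

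The last two terms are constant under variations that also fix $N(a)$ and $N(b)$. These include all variations supported in $(a,b)$. So the critical curves of $\int\tau\,ds$ are again exactly the solutions of (1). ∎

**Remark.** The endpoint convention for $\int\tau\,ds$ is left implicit in [9], but it cannot be dropped. In $\mathbb R^3$, the curves $(\cos t,\sin t,\varepsilon f(t))$ have

$$\int\tau\,ds=\varepsilon\,[f+f'']_a^b+O(\varepsilon^2).$$

If only $f$ and $f'$ were required to vanish at the endpoints, even a circular arc would not be critical.
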